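\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Eigenvalue bounds and the Weyl constant]{Eigenvalue bounds for submanifolds
and their conformal classes with asymptotically optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact $m$-dimensional submanifold of $\R^{m+p}$ which meets every
transverse $p$-plane in at most $i(M)$ points. Colbois, Dryden and El Soufi bounded its
normalized $k$-th eigenvalue by $c(m)i(M)^{2/m}k^{2/m}$, with $c(m)>8^{2m^2}$. We prove
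this inequality, in every codimension, with an explicit constant asymptotic to the Weyl
constant as $m\to\infty$, which is asymptotically best possible. Moreover, we prove it for
every metric conformal to the induced one. The same method gives a sharp lower bound for
the heat trace in terms of the Colding--Minicozzi entropy, and bounds all eigenvalues by
the conformal volume with an asymptotically optimal constant that does not depend on the
dimension of the target sphere.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected manifold of dimension $m\ge2$ and $X:M\to\R^n$ is
an immersion of class $C^2$, where $n=m+p$ and $p\ge1$. We write $g$ for the induced
metric and $v$ for its volume measure. Given a metric $h$ on $M$, we list the eigenvalues
of its Laplace-Beltrami operator as
$0=\lambda_0(h)<\lambda_1(h)\le\lambda_2(h)\le\cdots$ and set
$$\bar\lambda_k(h)=\lambda_k(h)\Vol(M,h)^{2/m}.$$
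If $B^m$ is the unit ball of $\R^m$, Weyl's law reads
\begin{equation}\label{weyl}
\lim_{k\to\infty}\frac{\bar\lambda_k(h)}{k^{2/m}}=W_m:=\frac{4\pi^2}{\Vol(B^m)^{2/m}},
\end{equation}
and $W_m\sim 2\pi m/e$ as $m\to\infty$. We are interested in how close to $W_m$ one can
come with a bound valid for all $k$ and for a whole class of metrics.

On surfaces, $\bar\lambda_k$ is controlled by the topology. This is due to Hersch
\cite{He} and Yang and Yau \cite{YY} for $k=1$, and to Korevaar \cite{K} in general. The
sharp bound on the $2$-sphere was found by Karpukhin, Nadirashvili, Penskoi and
Polterovich \cite{KNPP}. For $m\ge3$, Colbois and Dodziuk \cite{CD} showed that
$\bar\lambda_1$ is unbounded on every manifold, so a restriction is needed.

One possibility is to fix the conformal class. Korevaar \cite{K} proved that
$\bar\lambda_k/k^{2/m}$ is then bounded. Recall that the conformal volume $V_c(\phi)$ of
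a conformal immersion $\phi:(M,h)\to\bbS^N$ is the supremum of the volumes of its images
under M\"obius transformations. Let $V_c(M,[h])$ be the infimum of $V_c(\phi)$ over all
$\phi$ and $N$. The inequality $\bar\lambda_k(h)\le mV_c(M,[h])^{2/m}k^{2/m}$ was proved
for $k=1$ by Li and Yau \cite{LY} and El Soufi and Ilias \cite{EI}, and for $k=2$ by
Eddaoudi and Girouard \cite{EG}. For all $k$, Kokarev \cite{Ko1} obtained
\begin{equation}\label{kokarev}
\bar\lambda_k(h)\le C(m,N)\,V_c(\phi)^{2/m}k^{2/m},
\end{equation}
where $C(m,N)$ comes from a covering argument in $\bbS^N$. He removed the dependence on
$N$ when $\phi$ is minimal \cite{Ko2}.

Another possibility is to restrict the \emph{intersection index} $i(M)$. This is the
largest number of points, counted with multiplicity, in which $M$ meets a transverse
$p$-plane. The main theorem of Colbois, Dryden and El Soufi \cite[Theorem 1.2]{CDE}
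states that
\begin{equation}\label{cde}
\bar\lambda_k(g)\le 6\cdot 8^{2m^2+14m+24}\,\big(6\Vol(\bbS^m)\big)^{2/m}\,
i(M)^{2/m}k^{2/m}.
\end{equation}
Hassannezhad \cite{Ha} extended their method to averaged and local versions of the index.
Our first result replaces the constant in \eqref{cde} by one asymptotic to $W_m$, and the
metric $g$ by its whole conformal class.

\begin{thm}\label{main}
For every compact $m$-dimensional immersed submanifold $M$ of $\R^{m+p}$, every metric $h$
conformal to the induced metric $g$, and every $k\ge1$,
$$\bar\lambda_k(h)\le c(m)\,i(M)^{2/m}k^{2/m},\qquad
c(m)=\frac{2\pi m}{e}\exp\Big(\frac{3\sqrt{\log m}+16}{\sqrt m}\Big).$$
When $h=g$, the inequality also holds with $44m$ in place of $c(m)$.
\end{thm}

The round sphere has index $2$. By \eqref{weyl}, no constant smaller than $2^{-2/m}W_m$
is admissible, even for convex hypersurfaces and $h=g$. Hence \emph{the best constant is
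asymptotic to $W_m$ as $m\to\infty$}, and so is $c(m)$. We do not determine the best
constant in any fixed dimension.

The index enters the proof only through the following invariant, introduced by Colding and
Minicozzi \cite{CMi} in the study of mean curvature flow.

\begin{defn}
The entropy of $M$ is
$$\Theta(M)=\sup_{z\in\R^n,\ b>0}\ \Big(\frac b\pi\Big)^{m/2}\int_M e^{-b|X-z|^2}dv .$$
\end{defn}

\begin{thm}\label{entropy}
For every metric $h$ conformal to $g$ and every $k\ge1$,
$$\bar\lambda_k(h)\le C(m)\,\Theta(M)^{2/m}k^{2/m},\qquad
C(m)=\frac{2\pi m}{e}\exp\Big(\frac{3\sqrt{\log m}+15}{\sqrt m}\Big).$$
When $h=g$, the inequality also holds with $27\pi m/4$ in place of $C(m)$.
\end{thm}

This has two further consequences. The first sharpens \cite[Theorem 1.3]{CDE}, and the
second removes $N$ from \eqref{kokarev}.

\begin{cor}\label{conc}
Suppose that the part of $M$ in any Euclidean ball of any radius $r$ has volume at most
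$Lr^m$. Then, for $h$ conformal to $g$ and $k\ge1$,
$$\bar\lambda_k(h)\le C(m)\Vol(B^m)^{-2/m}L^{2/m}k^{2/m}.$$
\end{cor}

\begin{cor}\label{confvol}
For every closed connected Riemannian manifold $(M,h)$ of dimension $m\ge2$ and every
$k\ge1$,
$$\bar\lambda_k(h)\le \frac{m\,C(m)}{2\pi e}\,V_c(M,[h])^{2/m}k^{2/m}.$$
\end{cor}

In both corollaries the constant is asymptotic to $m^2/e^2$. This too is optimal, since
for the round sphere one can take $L=V_c=\Vol(\bbS^m)$, and
$W_m\Vol(\bbS^m)^{-2/m}\sim m^2/e^2$. In particular, the best constant in Korevaar's
inequality for the standard conformal class of $\bbS^m$ is asymptotic to $W_m$. For
$k\le2$, the bounds of \cite{LY,EI,EG} remain better than Corollary \ref{confvol}.

For the heat trace of the induced metric we obtain the exact Euclidean constant in every
dimension.

\begin{thm}\label{heat}
For all $t>0$,
$$\sum_{k\ge0}e^{-t\lambda_k(g)}\ge\frac{\Vol(M,g)}{\Theta(M)\,(4\pi t)^{m/2}} .$$
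\end{thm}

The proof applies without change to the Neumann problem when $M$ has a boundary. A domain
of $\R^m$ has entropy $1$, and we then recover a known consequence of Kr\"oger's
inequality \cite{Kr}, which is sharp as $t\to0$. Entropy bounds in the opposite direction,
for the drift Laplacian of a self-shrinking surface, appear in \cite{W}.

The proofs of \eqref{kokarev} and \eqref{cde} use disjointly supported test functions,
built by the covering methods of \cite{GNY,CMa}. These lose a factor exponential in the
ambient dimension. In \cite{CDE,Ha} the dependence on $p$ is then removed by an appeal to
Nash's theorem. We do not see how to justify that step, because a new isometric embedding
need not preserve $i(M)$ or $L$, and we do not use it. Instead we average over overlapping
Gaussian test functions, in the spirit of \cite{Kr,EHIS}. The main new ingredient is a
sharp Schatten norm estimate for the Gaussian kernel in which the ambient dimension does
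not appear (Proposition \ref{schatten}).

Section \ref{sec:volume} compares the entropy with the other invariants, and Section
\ref{sec:schatten} contains the Schatten estimate. In Section \ref{sec:heat} we treat the
induced metric and prove Theorem \ref{heat}. In Section \ref{sec:conformal} we decompose
a conformal volume measure into scales and complete the remaining proofs.

\section{Gaussian integrals over submanifolds}\label{sec:volume}

The three invariants of the introduction control the entropy, with no dependence on the
codimension. Part (b) below is standard. For part (a) we use a central projection, because
the mean Jacobian of the orthogonal projections used in \cite{CDE} depends on $p$.

\begin{prop}\label{compare}
\begin{enumerate}
\item[(a)] $\Theta(M)\le\sqrt{e(m+1)/2}\;i(M)$.
\item[(b)] Under the hypothesis of Corollary \ref{conc}, $\Theta(M)\le L/\Vol(B^m)$.
\item[(c)] If $X$ takes values in the unit sphere, then
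$\Theta(M)\le(m/2\pi e)^{m/2}V_c(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
From $t^ae^{-t}\le(a/e)^a$ we get, for $a,b,s>0$ and $r\ge0$,
\begin{equation}\label{elem}
e^{-br^2}\le e^{bs^2}\Big(\frac a{eb}\Big)^a(s^2+r^2)^{-a}.
\end{equation}

(a) Let $\varrho=(s^2+|X-z|^2)^{1/2}$ and $Y=(X-z,s)/\varrho:M\to\bbS^n$. The metric
induced by $Y$ is $\varrho^{-2}(g-d\varrho^2)$, and $|\nabla\varrho|\le|X-z|/\varrho$.
Hence the Jacobian of $Y$ is at least $s\varrho^{-m-1}$. Central projection identifies the
$p$-planes of $\R^n$ with the great $p$-spheres that meet the open upper hemisphere, and
it preserves transversality. So almost every great $p$-sphere meets $Y$ at most $i(M)$
times. By the spherical Crofton formula \cite{Sa}, the mean number of such intersections is
$2\Vol(Y)/\Vol(\bbS^m)$. With $a=(m+1)/2$, it follows that
$$\int_M\frac{s\,dv}{(s^2+|X-z|^2)^{a}}\le\frac{i(M)}2\Vol(\bbS^m)
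=i(M)\frac{\pi^a}{\Gamma(a)}.$$
Taking $s^2=1/(2b)$ in \eqref{elem} gives
$\Theta(M)\le i(M)\sqrt{2\pi e}\,(a/e)^a/\Gamma(a)$. We conclude by Stirling's inequality
$\Gamma(a)\ge\sqrt{2\pi/a}\,(a/e)^a$.

(b) Write $e^{-b|X-z|^2}=\int_{|X-z|}^\infty2br\,e^{-br^2}dr$ and integrate over $M$
first.

(c) Let $y=2z/(1+s^2+|z|^2)$, so that $|y|<1$. Since
$(1+s^2+|z|^2)^2\ge4s^2+4|z|^2$, we have for $|x|=1$
$$\frac{2s}{s^2+|x-z|^2}\le\frac{\sqrt{1-|y|^2}}{1-\langle x,y\rangle}.$$
The right side is the conformal factor of a M\"obius transformation. Therefore
$\int_M(2s)^m(s^2+|X-z|^2)^{-m}dv\le V_c(X)$. Now use \eqref{elem} with $a=m$ and
$s^2=m/(2b)$.
\end{proof}

We will need a form of the entropy bound that survives small displacements of mass. For
$D>0$ and $\delta\ge0$, let $\mathcal G(D,\delta)$ be the class of finite measures $\mu$
on $\R^n$ such that
$$\int e^{-b|x-z|^2}d\mu(x)\le D\Big(\frac\pi b\Big)^{m/2}e^{\delta\sqrt{2mb}}
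\qquad\text{for all }z\in\R^n,\ b>0.$$
Thus $X_*v\in\mathcal G(\Theta(M),0)$.

\begin{lemma}\label{move}
Let $\mu\in\mathcal G(D,\delta)$ and $\sigma>0$. If
$\tilde\mu(B(z,r))\le\mu(B(z,r+\sigma))$ for all closed balls, then
$\tilde\mu\in\mathcal G(D,\delta+\sigma)$.
\end{lemma}

\begin{proof}
For $t\ge0$ and $\epsilon>0$ we have
$(t-\sigma)_+^2\ge t^2/(1+\epsilon)-\sigma^2/\epsilon$. Integrating over radii as in (b)
above, we obtain
\begin{align*}
\int e^{-b|x-z|^2}d\tilde\mu&\le\int e^{-b(|x-z|-\sigma)_+^2}d\mu\\
&\le D\Big(\frac\pi b\Big)^{m/2}
\exp\Big(\delta\sqrt{2mb}+\frac{m\epsilon}2+\frac{b\sigma^2}\epsilon\Big).
\end{align*}
Choose $\epsilon=\sigma\sqrt{2b/m}$.
\end{proof}

\section{Schatten norms of the Gaussian kernel}\label{sec:schatten}

From now on $1<q\le2$, and we write
$$q'=\frac q{q-1},\qquad\gamma=q^{-1/(q-1)}.$$
For a nonnegative operator $T$ we put $\|T\|_q=(\Tr T^q)^{1/q}$. For $\tau>0$, define
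$\Psi_\tau:\R^n\to L^2(\R^n)$ by $\Psi_\tau(x)=(4\tau/\pi)^{n/4}e^{-2\tau|\cdot-x|^2}$.
Then
\begin{equation}\label{feature}
\langle\Psi_\tau(x),\Psi_\tau(y)\rangle=e^{-\tau|x-y|^2},\qquad
|d\Psi_\tau(\zeta)|^2=2\tau|\zeta|^2 .
\end{equation}

\begin{prop}\label{schatten}
Let $\mu$ be a finite measure on $M$ with $X_*\mu\in\mathcal G(D,\delta)$, and let
$f\ge0$ be bounded and measurable. Then
$T=\int_Mf\,\Psi_\tau(X)\otimes\Psi_\tau(X)\,d\mu$ satisfies
$$\|T\|_q\le R^{1/q'}\|f\|_{L^q(\mu)},\qquad
R=D\Big(\frac{\pi\gamma}\tau\Big)^{m/2}e^{\delta\sqrt{8\pi m\tau}}.$$
Consequently, for every orthonormal family $(u_i)$ in $L^2(\mu)$,
\begin{equation}\label{ortho}
\Big(\sum_i\Big|\int_Mu_if^{1/2}\Psi_\tau(X)\,d\mu\Big|^{2q}\Big)^{1/q}
\le R^{1/q'}\|f\|_{L^q(\mu)}.
\end{equation}
\end{prop}

For Lebesgue measure on an $m$-plane, with $D=1$ and $\delta=0$, this is the
Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Si} for a Gaussian, with its sharp
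constant. The case $q=2$ is elementary, but interpolating from it would give $1/2$ in
place of $\gamma$. It is the limit $\gamma\to1/e$, as $q\to1$, that produces the Weyl
constant.

We will differentiate a norm with respect to its exponent, an idea due to Gross
\cite{Gr}. We will also test the second variation at a maximizer against coordinate
functions centered at a barycenter, as Frank and Lieb \cite{FL} do, following Hersch.

We begin with a calculus lemma. Put $\rho=q-1$ and, for $s\ge0$,
$$P(s)=\frac{\tanh qs}{\tanh s}=1+\frac{\sinh\rho s}{\sinh s\cosh qs},\qquad
Q(s)=\frac{\sinh s\sinh\rho s}{\cosh qs},$$
with $P(0)=q$. Then $Q=(P-1)\sinh^2s$ and
$$P'(s)=-\frac{\sinh2qs-q\sinh2s}{2\sinh^2s\cosh^2qs},\qquad
Q'(s)=\frac{\rho\sinh2s+\sinh2\rho s}{2\cosh^2qs}.$$
So $P$ decreases strictly from $q$ to $1$. The relation $\theta=1-1/P(s)$ therefore
defines a decreasing bijection $\theta\mapsto s(\theta)$ from $(0,1/q')$ onto
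$(0,\infty)$. We set
$$\beta(\theta)=4q'\,Q(s(\theta)).$$

\begin{lemma}\label{calculus}
\begin{enumerate}
\item[(a)] For each $s>0$ there is $\kappa>0$ such that
$Q(\tilde s)\ge Q(s)-\kappa\,(P(\tilde s)-P(s))$ for all $\tilde s\ge0$.
\item[(b)] $q'\int_0^{1/q'}\log\beta\,d\theta=-\log\gamma$.
\item[(c)] $q'\int_0^{1/q'}\beta\,d\theta\le4\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to show that $\kappa(s)=-Q'(s)/P'(s)$ is nondecreasing, for then
$Q+\kappa(s)P$ has its minimum at $s$. We have $2\kappa(s)=N(2s)/G(2s)$, where
$G(t)=\sinh qt-q\sinh t$ and
\begin{align*}
N(t)&=(\cosh t-1)(\rho\sinh t+\sinh\rho t)\\
&=\tfrac\rho2\sinh2t-\rho\sinh t+\tfrac12\sinh qt-\tfrac12\sinh(1-\rho)t-\sinh\rho t.
\end{align*}
Let $N_j$ and $G_j$ be the coefficients of $t^{2j+1}/(2j+1)!$ in these functions. Then
$N_0=G_0=0$, $G_{j+1}-G_j=q(q^2-1)q^{2j}>0$, and
$$\frac{N_{j+1}-N_j}{G_{j+1}-G_j}=\frac12+\frac{y_j}{q(q^2-1)},$$
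where
$$y_j=3\rho\Big(\frac2q\Big)^{2j}
+\frac{\rho(1-\rho)(2-\rho)}2\Big(\frac{1-\rho}q\Big)^{2j}
+\rho(1-\rho^2)\Big(\frac\rho q\Big)^{2j}.$$
The sequence $(y_j)$ is convex and $q^2(y_1-y_0)=4\rho(1-\rho)(2-\rho)\ge0$, so it is
nondecreasing. The quotient $N_j/G_j$ is a weighted mean of the first $j$ ratios above, so
it is nondecreasing too. Finally,
$$N'G-NG'=\sum_{1\le i<j}
\frac{2(j-i)(N_jG_i-N_iG_j)}{(2i+1)!\,(2j+1)!}\,t^{2i+2j+1}\ge0 .$$

(b) Note first that, by convexity of $\sinh$ on $[0,\infty)$,
\begin{equation}\label{theta}
\theta=1-\frac{\tanh s}{\tanh qs}=\frac{\sinh\rho s}{\sinh qs\cosh s}
\le\frac1{q'\cosh s}.
\end{equation}
Consider
\begin{align*}
F(\theta,s)={}&\theta\log\theta+(1-\theta)\log(1-\theta)+2\theta\log\sinh s\\
&-2\log(2\sinh s)+\tfrac2q\log(2\sinh qs).
\end{align*}
Along $s=s(\theta)$ we have $\partial_sF=2\coth qs-2(1-\theta)\coth s=0$ and
$\partial_\theta F=\log((P-1)\sinh^2s)=\log Q$. As $s\to\infty$, $F\to0$ by
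\eqref{theta}. As $s\to0$, we have $\theta=1/q'+O(s^2)$, the terms in $\log s$ cancel, and
$F\to\frac1q\log q-\frac1{q'}\log(4q')$. This limit is the value of
$\int_0^{1/q'}\log Q\,d\theta$, which gives (b).

(c) We have $Q(s)\le\tanh s\tanh\rho s\le\rho s$. By \eqref{theta},
$\int_0^{1/q'}s\,d\theta=\int_0^\infty\theta\,ds\le\pi/(2q')$. So the left side of (c) is
at most $2\pi q'\rho=2\pi q\le4\pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{schatten}]
If $\Lambda u=\int uf^{1/2}\Psi_\tau(X)\,d\mu$, then $T=\Lambda\Lambda^*$ and
$\sum_i\langle\Lambda^*\Lambda u_i,u_i\rangle^q\le\Tr(\Lambda^*\Lambda)^q=\Tr T^q$. So
\eqref{ortho} follows from the first assertion.

To prove the first assertion, partition $\R^n$ into cubes of diameter $\sigma$. Move the
mass of each cube to its center, and replace $f$ by its $\mu$-average over the preimage of
the cube. This does not increase $\|f\|_{L^q}$. The new measure lies in
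$\mathcal G(D,\delta+\sigma)$ by Lemma \ref{move}, and the new operator tends to $T$ in
trace norm as $\sigma\to0$. We may therefore assume that $\mu\in\mathcal G(D,\delta)$
consists of masses $\mu_\alpha>0$ at finitely many distinct points $x_\alpha\in\R^n$.

For $f\ge0$ and $t\ge0$, let $A(f,t)$ be the matrix with entries
$$\sqrt{f_\alpha\mu_\alpha f_{\alpha'}\mu_{\alpha'}}\;e^{-t|x_\alpha-x_{\alpha'}|^2}.$$
By \eqref{feature}, $A(f,\tau)$ and $T$ have the same nonzero eigenvalues. For
$0\le\theta\le1/q'$, put $r=1/(1-\theta)\in[1,q]$ and
$$\mathcal L(f,\theta)=\log\|A(f,q'\tau\theta)\|_q-\log\|f\|_{L^r(\mu)},\qquad
\ell(\theta)=\max_{f\ge0,\ f\ne0}\mathcal L(f,\theta).$$
By homogeneity $f$ may be restricted to a simplex, so the maximum exists and $\ell$ is
continuous. The matrix $A(f,0)$ has rank one and trace $\|f\|_{L^1(\mu)}$, so $\ell(0)=0$.
We must show that $q'\ell(1/q')\le\log R$.

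Fix $\theta\in(0,1/q')$ and a maximizer $f$. We work on the set of points where $f>0$.
There $A=A(f,q'\tau\theta)$ is positive definite, since Gaussians with distinct centers
are linearly independent. Let $\nu=f^r\mu/\int f^rd\mu$, and place the origin at the
barycenter of $\nu$.

\emph{First variation.} Identify a function $u$ with a diagonal matrix. Replacing $f$ by
$f(1+\epsilon u)$ turns $A$ into a matrix with the same spectrum as
$A+\epsilon A^{1/2}uA^{1/2}$. The derivative of $\mathcal L$ at $\epsilon=0$ vanishes, so
\begin{equation}\label{first}
\frac{\Tr(A^qu)}{\Tr A^q}=\int u\,d\nu\qquad\text{for all }u.
\end{equation}
Let $a_i$ be the eigenvalues of $A$. Let $Z^l_{ij}$ be the entries of the $l$-th
coordinate function $Z^l$ in an orthonormal eigenbasis of $A$. Put
$$w_{ij}=\frac{a_i^q+a_j^q}{2\Tr A^q}\sum_{l=1}^n(Z^l_{ij})^2,\qquad
s_{ij}=\frac12\Big|\log\frac{a_i}{a_j}\Big|.$$
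Taking $u=|x|^2$ in \eqref{first} gives $\sum_{i,j}w_{ij}=\int|x|^2d\nu$. We will use the
identities
\begin{align}
a_ia_j\,\frac{a_i^\rho-a_j^\rho}{a_i-a_j}&=\frac{a_i^q+a_j^q}2\,\big(P(s_{ij})-1\big),
\label{idP}\\
(a_i-a_j)(a_i^\rho-a_j^\rho)&=\frac{a_i^q+a_j^q}2\cdot4Q(s_{ij}),\label{idQ}
\end{align}
where the difference quotient is read as a derivative when $a_i=a_j$. Both follow on
dividing by $(a_ia_j)^{q/2}$.

\emph{Second variation.} For a symmetric matrix $S$, the formula for the derivative of a
matrix function \cite[Theorem V.3.3]{Bh} gives
$$\frac{d^2}{d\epsilon^2}\Big|_{\epsilon=0}\Tr(A+\epsilon S)^q
=q\sum_{i,j}S_{ij}^2\,\frac{a_i^\rho-a_j^\rho}{a_i-a_j}.$$
Take $u=Z^l$ and $S=A^{1/2}Z^lA^{1/2}$. By \eqref{first} and the choice of origin, both
terms of $\mathcal L$ have vanishing first derivative. The second derivative of
$\mathcal L$ is nonpositive, which means that
$$\frac1{\Tr A^q}\sum_{i,j}(Z^l_{ij})^2a_ia_j\frac{a_i^\rho-a_j^\rho}{a_i-a_j}
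\le(r-1)\int (Z^l)^2\,d\nu .$$
Summing over $l$ and using \eqref{idP}, we get $\sum w_{ij}P(s_{ij})\le r\sum w_{ij}$.
Since $r=P(s(\theta))$, Lemma \ref{calculus}(a) yields
\begin{equation}\label{gain}
\sum_{i,j}w_{ij}Q(s_{ij})\ge Q(s(\theta))\int|x|^2d\nu .
\end{equation}

\emph{Variation in $\theta$.} We have $\partial_tA=-\sum_l[Z^l,[Z^l,A]]$. Hence, by
\eqref{idQ},
$$\partial_t\log\|A\|_q=\frac{\Tr(A^\rho\,\partial_tA)}{\Tr A^q}
=-4\sum_{i,j}w_{ij}Q(s_{ij}).$$
Also $\partial_\theta\log\|f\|_{L^r(\mu)}=\int\log\frac{d\nu}{d\mu}\,d\nu$. Put
$b=\tau\beta(\theta)$. By \eqref{gain}, Jensen's inequality and the hypothesis on $\mu$,
\begin{align*}
\partial_\theta\mathcal L(f,\theta)
&\le-\int\Big(b|x|^2+\log\frac{d\nu}{d\mu}\Big)d\nu\le\log\int e^{-b|x|^2}d\mu\\
&\le\log D+\frac m2\log\frac\pi{\tau\beta(\theta)}+\delta\sqrt{2m\tau\beta(\theta)} .
\end{align*}
Now
$\ell(\theta)-\ell(\theta-\epsilon)\le\mathcal L(f,\theta)-\mathcal L(f,\theta-\epsilon)$.
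So the last expression, which is continuous and integrable on $(0,1/q')$, bounds the upper
left Dini derivative of the continuous function $\ell$ at every point of that interval. We
may therefore integrate. Lemma \ref{calculus}(b),(c) and the Cauchy--Schwarz inequality
give
$$q'\ell(1/q')\le\log D+\frac m2\log\frac{\pi\gamma}\tau+\delta\sqrt{8\pi m\tau}=\log R,$$
as required.
\end{proof}

\section{Estimating the heat trace: proof of Theorem \ref{heat}}\label{sec:heat}

Let $h$ be a metric on $M$ with volume measure $\mu$ and total volume $V$, and let
$(\varphi_i)_{i\ge0}$ be an orthonormal basis of eigenfunctions. Let $U$ be a Lipschitz map
from $M$ to the unit sphere of a separable Hilbert space, and put
$\xi_i=|\int_M\varphi_iU\,d\mu|^2$. Parseval's identity, applied to each coordinate of
$U$, gives
\begin{equation}\label{parseval}
\sum_i\xi_i=V,\qquad\sum_i\lambda_i(h)\,\xi_i=\int_M|\nabla U|_h^2\,d\mu .
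\end{equation}
In particular,
\begin{equation}\label{avp}
\lambda_k(h)\Big(V-\sum_{i<k}\xi_i\Big)\le\int_M|\nabla U|_h^2\,d\mu .
\end{equation}
This is a form of the averaged variational principle of \cite{Kr,EHIS}.

\begin{proof}[Proof of Theorem \ref{heat}]
Take $h=g$ and $U=\Psi_\tau(X)$, so that $|\nabla U|^2=2m\tau$ by \eqref{feature}.
Inequality \eqref{ortho} with $f=1$ reads
\begin{equation}\label{renyi}
\sum_i\xi_i^q\le R^{q-1}V,\qquad R=\Theta(M)(\pi\gamma/\tau)^{m/2}.
\end{equation}
Apply Jensen's inequality twice, with the weights $\xi_i/V$, and use \eqref{parseval}:
\begin{align*}
\log\sum_ie^{-t\lambda_i}
&\ge\sum_{\xi_i>0}\frac{\xi_i}V\Big(-t\lambda_i-\log\frac{\xi_i}V\Big)\\
&\ge-2m\tau t-\frac1{q-1}\log\sum_i\Big(\frac{\xi_i}V\Big)^q
\ge-2m\tau t+\log\frac VR .
\end{align*}
With $\tau=1/(4t)$, the heat trace is thus at least
$V\Theta(M)^{-1}(4\pi t\,e\gamma)^{-m/2}$. Let $q\to1$, so that $e\gamma\to1$.
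\end{proof}

The same map bounds individual eigenvalues. Given $0<\eta<1$, choose $\tau$ so that
$Rk=\eta^{q'}V$. By \eqref{renyi} and H\"older's inequality,
$\sum_{i<k}\xi_i\le(Rk)^{1/q'}V^{1/q}=\eta V$. Then \eqref{avp} gives
$\lambda_k(g)\le2m\tau/(1-\eta)$, that is,
\begin{equation}\label{induced}
\bar\lambda_k(g)\le C_0\,\Theta(M)^{2/m}k^{2/m},\qquad
C_0=\frac{2\pi m\gamma}{(1-\eta)\,\eta^{2q'/m}} .
\end{equation}
For $q=2$ and $\eta=2/3$ we get $C_0=3\pi m(3/2)^{4/m}\le27\pi m/4$. This is the last
assertion of Theorem \ref{entropy}.

\section{Proofs of Theorem \ref{main} and Theorem \ref{entropy}}\label{sec:conformal}

Let $h$ be conformal to $g$, with volume measure $\mu$ and total volume $V$. Since $\mu$
may be very concentrated, the width of the Gaussians must now vary over $M$. As in
\cite{K,GNY}, we proceed from small scales to large ones. The sets are selected by a
maximization, like the one in the deficiency form of Hall's marriage theorem, so no
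covering constant is needed. We write $E^\delta$ for the open $\delta$-neighborhood of
$E\subset M$ in the distance $d_g$, with $\emptyset^\delta=\emptyset$.

\begin{lemma}\label{scales}
Let $(D_j)_{j\ge0}$ and $(\delta_j)_{j\ge0}$ be positive sequences with $D_j\to0$,
$\delta_j\to\infty$ and $\mu\le D_0v$. There are compact sets $H_1,\dots,H_J$, possibly
empty, which cover $M$ and have the following properties. If $\mu_j$ is the restriction of
$\mu$ to $M\setminus(H_1\cup\dots\cup H_{j-1})$, then
\begin{enumerate}
\item[(a)] $D_j\,v(H_j^{\delta_j})\le\mu_j(H_j)$;
\item[(b)] $\mu_j(E)\le D_{j-1}\,v(E^{\delta_{j-1}})$ for every compact $E\subset M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (b) holds for $\mu_1=\mu$. Given $\mu_j$, let $H_j$ maximize
$$H\longmapsto\mu_j(H)-D_j\,v(H^{\delta_j})$$
among the compact subsets of $M$. A maximizer exists because, in the Hausdorff topology,
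these subsets form a compact space, $\mu_j(H)$ is upper semicontinuous, and
$v(H^{\delta_j})$ is lower semicontinuous. Comparison with $\emptyset$ gives (a).
Comparison with $H_j\cup E$ gives $\mu_j(E\setminus H_j)\le D_jv(E^{\delta_j})$, which is
(b) for $j+1$.

Consider the indices $j$ for which $\delta_j$ exceeds the diameter of $(M,g)$. If
$H_j\ne\emptyset$ for one of them, comparison with $M$ shows that $\mu_{j+1}=0$. Otherwise
$\mu_j$ is eventually constant, and it vanishes because $\mu_j(M)\le D_{j-1}v(M)\to0$. In
both cases some finite union $H_1\cup\dots\cup H_J$ has full measure. Being closed, it
equals $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entropy}]
Fix $\epsilon>0$ and $0<\eta<1$. Define $R$, and then $a>0$, by
\begin{equation}\label{choice}
Rk=\eta^{q'}V,\qquad
R=a\,\Theta(M)\big(\pi\gamma(1+\epsilon)\big)^{m/2}e^{\sqrt{8\pi m}} .
\end{equation}
Apply Lemma \ref{scales} with
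$$\tau_j=\tau_0(1+\epsilon)^{-j},\qquad\delta_j=\tau_j^{-1/2},\qquad D_j=a\tau_j^{m/2},$$
where $\tau_0$ is so large that $\mu\le D_0v$. For $1\le j\le J$, put
$$\vartheta_j=\frac\pi2\Big(1-\frac{d_g(\cdot,H_j)}{\delta_j}\Big)_+,\qquad
c_j=\prod_{i\le j}\cos\vartheta_i,\qquad\chi_j=c_{j-1}\sin\vartheta_j,$$
with $c_0=1$, and $\vartheta_j=0$ if $H_j=\emptyset$. Since the $H_j$ cover $M$, we have
$\sum\chi_j^2=1-c_J^2=1$. Moreover, $\chi_j$ vanishes on $H_1\cup\dots\cup H_{j-1}$ and
outside $H_j^{\delta_j}$. We will use \eqref{avp} with the unit vector valued map
$$U=\big(\chi_1\Psi_{\tau_1}(X),\dots,\chi_J\Psi_{\tau_J}(X)\big).$$

\emph{The energy of $U$.} Summing the identities
$$|\nabla\chi_j|^2+|\nabla c_j|^2=|\nabla c_{j-1}|^2+c_{j-1}^2|\nabla\vartheta_j|^2$$
gives $\sum|\nabla\chi_j|^2\le\sum|\nabla\vartheta_j|^2$. Almost everywhere,
$|\nabla\vartheta_j|_g^2$ is at most $\pi^2\tau_j/4$ on $H_j^{\delta_j}$ and is zero
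elsewhere. Let $j(x)$ be the least $j$ with $x\in H_j^{\delta_j}$. Since $|\Psi_\tau|=1$,
we have for almost every $x$
$$|\nabla U|_g^2=\sum_j\big(2m\tau_j\chi_j^2+|\nabla\chi_j|_g^2\big)\le K\tau_{j(x)},
\qquad K=2m+\frac{\pi^2(1+\epsilon)}{4\epsilon}.$$
By Lemma \ref{scales}(a),
$$\int_M|\nabla U|_g^m\,dv\le K^{m/2}\sum_j\tau_j^{m/2}v(H_j^{\delta_j})
\le\frac{K^{m/2}}a\sum_j\mu_j(H_j)=\frac{K^{m/2}V}a .$$
The left side is conformally invariant, so H\"older's inequality gives
\begin{equation}\label{energy}
\int_M|\nabla U|_h^2\,d\mu\le Ka^{-2/m}V .
\end{equation}

\emph{The first $k$ modes of $U$.} The map $X$ does not increase distances. Hence Lemma
\ref{scales}(b), applied to preimages of balls, and Lemma \ref{move} show that
$$X_*\mu_j\in\mathcal G(\Theta(M)D_{j-1},\delta_{j-1})
\subset\mathcal G(\Theta(M)D_{j-1},\delta_j).$$
For the latter class and $\tau=\tau_j$, the constant of Proposition \ref{schatten} is the
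number $R$ of \eqref{choice}, for every $j$.

Write $\sum_{i<k}\xi_i=\sum_jS_j$, where
$$S_j=\sum_{i<k}\Big|\int_Me_i\,\chi_j\Psi_{\tau_j}(X)\,d\mu\Big|^2$$
and $(e_i)$ is an orthonormal basis of the span of $\varphi_0,\dots,\varphi_{k-1}$.
Neither $S_j$ nor the function $\sum e_i^2$ depends on this basis. For fixed $j$, choose
the basis so that the functions $\chi_j^{1/q'}e_i$ are also mutually orthogonal, and let
$b_i$ be their squared norms. By Jensen's inequality,
$$\sum_{i<k}b_i^{q'}=\sum_{i<k}\Big(\int_M\chi_j^{2/q'}e_i^2\,d\mu\Big)^{q'}
\le\int_M\chi_j^2\sum_{i<k}\varphi_i^2\,d\mu=:k_j .$$
The measures $\mu$ and $\mu_j$ agree where $\chi_j\ne0$. So the functions
$u_i=b_i^{-1/2}\chi_j^{1/q'}e_i$ with $b_i>0$ are orthonormal in $L^2(\mu_j)$. H\"older's
inequality and \eqref{ortho} with $f=\chi_j^{2/q}$ now give
$$S_j=\sum_{b_i>0}b_i\Big|\int_Mu_i\,\chi_j^{1/q}\Psi_{\tau_j}(X)\,d\mu_j\Big|^2
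\le(Rk_j)^{1/q'}\Big(\int_M\chi_j^2\,d\mu\Big)^{1/q}.$$
Since $\sum_jk_j=k$ and $\sum_j\int\chi_j^2d\mu=V$, one more application of H\"older's
inequality yields
\begin{equation}\label{low}
\sum_{i<k}\xi_i\le(Rk)^{1/q'}V^{1/q}=\eta V .
\end{equation}

\emph{The constant.} From \eqref{avp}, \eqref{energy} and \eqref{low} we get
$\lambda_k(h)\le Ka^{-2/m}/(1-\eta)$. By \eqref{choice}, with $C_0$ as in
\eqref{induced}, this says
$$\bar\lambda_k(h)\le C_0\,(1+\epsilon)\Big(1+\frac{\pi^2(1+\epsilon)}{8m\epsilon}\Big)
e^{2\sqrt{8\pi/m}}\;\Theta(M)^{2/m}k^{2/m}.$$
Take $\epsilon=\eta=m^{-1/2}$ and $q'=2\sqrt{m/\log m}$, which is larger than $2$. We have
$\gamma=(1-1/q')^{q'-1}\le e^{-1+1/q'}$, and $-\log(1-\eta)\le1.74\,\eta$ because
$\eta\le2^{-1/2}$. Therefore
$$\log\frac{eC_0}{2\pi m}\le\frac1{q'}+\frac{q'\log m}m+\frac{1.74}{\sqrt m}
=\frac{2.5\sqrt{\log m}+1.74}{\sqrt m}.$$
The logarithms of the three factors following $C_0$ are at most $1/\sqrt m$,
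$2.11/\sqrt m$ and $10.03/\sqrt m$. The product of the four factors is thus at most $C(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $1+\log\frac{m+1}2\le\sqrt m$, Proposition \ref{compare}(a) gives
$\Theta(M)^{2/m}\le e^{1/\sqrt m}\,i(M)^{2/m}$. Apply Theorem \ref{entropy}, noting that
$e^{1/\sqrt m}C(m)=c(m)$ and $\frac{27\pi}4e^{1/\sqrt2}<44$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{conc} and \ref{confvol}]
The first follows from Theorem \ref{entropy} and Proposition \ref{compare}(b). For the
second, take for $X$ any conformal immersion $\phi:(M,h)\to\bbS^N\subset\R^{N+1}$. Apply
Theorem \ref{entropy} and Proposition \ref{compare}(c), and take the infimum over $\phi$
and $N$.
\end{proof}

\end{document}
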